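# A short proof of the sharp Berry–Esseen theorem for the log determinant of a Gaussian sample correlation matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao (2026) proved a one-term Edgeworth expansion for the log determinant of a null Gaussian sample correlation matrix. It is uniform over all admissible sample sizes and gives the exact asymptotics of the Kolmogorov distance to the normal law. We give a short, self-contained proof of a stronger, non-asymptotic statement. A telescoping sum shows that the Lévy density of the statistic is within a factor of two of that of a finite sum of gamma variables. This yields one estimate of the characteristic function valid at every frequency, and integrating it proves the theorem.

## 1. Introduction

Let $\widehat R$ be the Pearson correlation matrix of $n$ independent Gaussian observations in $\mathbb R^p$ with population correlation matrix $R$. Put $m=n-1$ and assume $m\ge p\ge2$. Until Section 4 we take $R=I_p$. Set
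$$L=\log\det\widehat R,\qquad M=\frac m2,\qquad c_j=\frac{m-p+j}{2}\quad(1\le j\le p),$$
so that $c_p=M$. Denote the first four cumulants of $L$ by $b$, $V$, $-A$ and $D$. With $\psi_r=(\log\Gamma)^{(r+1)}$,
$$V=\sum_{j<p}\{\psi_1(c_j)-\psi_1(M)\},\qquad A=\sum_{j<p}\{\psi_2(M)-\psi_2(c_j)\}.$$
Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put
$$\lambda=\frac{A}{V^{3/2}},\qquad \kappa=\frac D{V^2},$$
$$F(x)=\mathbb P\Big(\frac{L-b}{\sqrt V}\le x\Big),\qquad G(x)=\Phi(x)-\frac\lambda6(1-x^2)\phi(x).$$

### Known results

Heiny, Johnston and Prochno [3] proved an explicit upper bound for $\|F-\Phi\|_\infty$ that has the right order for all $m\ge p$, but not the sharp constant. Xie and Sun [4] obtained Edgeworth expansions when $p/m\to\gamma\in(0,1)$.

The best known uniform result is the main theorem of Zhao [1, Theorem 4.2]. It states that, as $p\to\infty$ and uniformly over $m\ge p$,
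$$\|F-G\|_\infty=o(\lambda),\qquad \|F-\Phi\|_\infty\sim\frac{\lambda}{6\sqrt{2\pi}}. \tag{1}$$
I know of no proof of (1) other than the one in [1].

### What is new

**Theorem 1.** *For all integers $m\ge p\ge2$,*
$$\Big|\,\|F-\Phi\|_\infty-\frac{\lambda}{6\sqrt{2\pi}}\Big|\ \le\ \|F-G\|_\infty\ \le\ 6\kappa\ \le\ \frac{51\,\lambda}{\sqrt{\log p}}.$$

This contains both statements in (1), with an explicit remainder. The whole proof is Section 2. Like the proof in [1], it starts from the classical beta product and ends with Fourier inversion. The work in between is replaced as follows.

| Proof in [1, Appendices B and C] | Proof here |
|---|---|
| Bounds on cumulants of every order, summed inside a disc of analyticity | Taylor's formula on the whole line, using cumulants of order at most four |
| Three frequency ranges, each with its own estimate | One estimate for all frequencies |
| Comparison of the tail integrals with $\lambda$, which needs a lower bound on $\lambda$ | Not needed, since every error term carries the factor $\kappa$ |
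| Uniform estimates of polygamma sums, with $m=p$ treated separately | The inequality $c_j\le jc_1$ |

The new ingredients are the comparison (3) and the global bound (7) derived from it. The Lévy–Khintchine formula for the logarithm of a beta variable is classical (see [8] for a generalization), and we rederive what we need. Taylor expansion of a Lévy exponent is also a standard device. For cumulant bounds in the approximation of infinitely divisible laws, see [6, 7].

Two complements follow the proof, and neither is needed for it. Section 3 extends the expansion to all self-decomposable laws. Section 4 reproves the bounds of [1] for general $R$.

## 2. Proof of Theorem 1

### Step 1. The Lévy density

After centring and normalization, the $p$ data columns are independent uniform unit vectors in an $m$-dimensional space, and $\widehat R$ is their Gram matrix. Its determinant is the product of the squared distances from each vector to the span of its predecessors. By rotation invariance, the squared distance for a vector with $p-j$ predecessors has law $\mathrm{Beta}(c_j,M-c_j)$, whatever those predecessors are. The factors are therefore independent, which gives the classical formula (see [5])
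$$\mathbb E e^{zL}=\prod_{j<p}\frac{\Gamma(c_j+z)\Gamma(M)}{\Gamma(c_j)\Gamma(M+z)},\qquad \operatorname{Re}z>-c_1 .$$

Let $K(z)=\log\mathbb Ee^{z(L-b)}$ be the analytic logarithm on this half-plane, so that $K(0)=K'(0)=0$. The standard integral [11, 6.4.1]
$$\psi_1(z)=\int_0^\infty \frac{xe^{-zx}}{1-e^{-x}}\,dx,\qquad \operatorname{Re}z>0,$$
gives
$$K''(z)=\int_0^\infty xe^{-zx}k(x)\,dx,\qquad k(x)=\sum_{j<p}\frac{e^{-c_jx}-e^{-Mx}}{1-e^{-x}}. \tag{2}$$

Since $c_{l+1}=c_l+\frac12$, we have the telescoping identity
$$e^{-c_jx}-e^{-Mx}=(1-e^{-x/2})\sum_{l=j}^{p-1}e^{-c_lx}.$$
Summing over $j$ gives $k(x)=(1+e^{-x/2})^{-1}\sum_{j<p}je^{-c_jx}$. Hence
$$\frac12\sum_{j<p}je^{-c_jx}\ \le\ k(x)\ \le\ \sum_{j<p}je^{-c_jx}. \tag{3}$$

### Step 2. The cumulants

By (2), $V=\int_0^\infty xk\,dx$, $A=\int_0^\infty x^2k\,dx$ and $D=\int_0^\infty x^3k\,dx$. The Cauchy–Schwarz inequality gives $A^2\le VD$, that is,
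$$\lambda^2\le\kappa. \tag{4}$$
Put $S_r=\sum_{j<p}jc_j^{-r}$. Integrating (3) against $x$, $x^2$ and $x^3$ gives
$$\tfrac12S_2\le V\le S_2,\qquad S_3\le A,\qquad 3S_4\le D\le 6S_4. \tag{5}$$
Since $c_1\le c_j\le jc_1$, it follows that
$$D\le \frac{6A}{c_1},\qquad c_1^2V\ge\frac12\sum_{j<p}\frac1j\ge\frac12\log p .$$
Therefore
$$\frac\kappa\lambda=\frac{D}{A\sqrt V}\le\frac{6}{c_1\sqrt V}\le\frac{6\sqrt2}{\sqrt{\log p}}. \tag{6}$$
As $36\sqrt2<51$, this proves the last inequality of the theorem.

The first inequality is the triangle inequality, because $\max_x|(1-x^2)\phi(x)|=\phi(0)=1/\sqrt{2\pi}$. It remains to show that $\|F-G\|_\infty\le6\kappa$. If $\kappa>3/16$ this is trivial, since (4) gives
$$\|F-G\|_\infty\le1+\sqrt\kappa/15<6\kappa .$$
So assume $\kappa\le3/16$.

### Step 3. One bound for the characteristic function

Let $\ell(t)=K(it/\sqrt V)$, so that $\chi=e^{\ell}$ is the characteristic function of $F$. We claim that
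$$|\chi(t)|\le H(t):=(1+t^2/16)^{-4}\qquad\text{for all real }t. \tag{7}$$

Integrating (2) twice gives $K(z)=\int_0^\infty(e^{-zx}-1+zx)\,k(x)\,dx/x$. Also,
$$\int_0^\infty(1-\cos ux)\,e^{-cx}\,\frac{dx}x=\frac12\log\Big(1+\frac{u^2}{c^2}\Big),$$
as one sees by differentiating in $u$. With $v_j=1/(c_j^2V)$, the lower bound in (3) now yields
$$-\log|\chi(t)|=\int_0^\infty\Big(1-\cos\frac{tx}{\sqrt V}\Big)k(x)\frac{dx}{x}\ \ge\ \frac14\sum_{j<p}jv_j\,J(v_j),$$
where
$$J(v)=\frac{\log(1+t^2v)}v=\int_0^{t^2}\frac{ds}{1+sv}.$$

The function $J$ is nonnegative, nonincreasing and convex. By (5), the weights $jv_j$ have total mass $W=S_2/V\ge1$, and
$$\sum_{j<p} jv_j^2=\frac{S_4}{V^2}\le\frac\kappa3\le\frac1{16}.$$
Jensen's inequality gives
$$\sum_{j<p}jv_jJ(v_j)\ge W\,J\Big(\frac1{16W}\Big)\ge J\Big(\frac1{16}\Big)=16\log\Big(1+\frac{t^2}{16}\Big).$$
This proves (7). Note also that $e^{-t^2/2}\le H(t)$.

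### Step 4. Taylor's formula and inversion

Because $k\ge0$, formula (2) shows that $|\ell'''|\le\lambda\le\sqrt\kappa$ and $|\ell''''|\le\kappa$ on the whole real line. So $\delta(t)=\ell(t)+t^2/2$ satisfies, for every real $t$,
$$|\delta(t)|\le\frac{\sqrt\kappa\,|t|^3}6,\qquad \Big|\delta(t)-\frac{i\lambda t^3}6\Big|\le\frac{\kappa t^4}{24}.$$

The Fourier transform of $G'=\phi+\frac\lambda6\phi'''$ is $\chi_G(t)=e^{-t^2/2}(1+i\lambda t^3/6)$. Write $\chi=e^{-t^2/2}e^{\delta}$ and use
$$|e^\delta-1-\delta|\le\tfrac12|\delta|^2\max(1,|e^\delta|).$$
Together with (7), this gives
$$|\chi(t)-\chi_G(t)|\le\kappa\Big(\frac{t^4}{24}e^{-t^2/2}+\frac{t^6}{72}H(t)\Big)\qquad(t\in\mathbb R). \tag{8}$$

By (7) and (8), the functions $\chi$, $\chi_G$ and $(\chi-\chi_G)/t$ are integrable. Integrate the Fourier inversion formula for $F'-G'$ over $[y,x]$ and let $y\to-\infty$. By the Riemann–Lebesgue lemma,
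$$F(x)-G(x)=\frac1{2\pi}\int_{\mathbb R}e^{-itx}\,\frac{\chi(t)-\chi_G(t)}{-it}\,dt .$$
Inserting (8) and $\int_0^\infty t^3e^{-t^2/2}dt=2$, we get
$$\|F-G\|_\infty\le\frac\kappa\pi\Big(\frac1{12}+\frac1{72}\int_0^\infty t^5H(t)\,dt\Big). \tag{9}$$
The last integral equals $2048\int_0^\infty s^2(1+s)^{-4}ds=2048/3$. So the right side of (9) is less than $4\kappa$, and Theorem 1 is proved. ∎

## 3. Complement: all self-decomposable laws

A law is self-decomposable exactly when it is infinitely divisible with Lévy measure $k(x)\,dx/|x|$, where $k$ is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$ [9, Corollary 15.11]. The law of $-L$ is of this kind, because the function in (2) equals
$$\frac{1}{1+e^{x/2}}\sum_{j<p} je^{-(c_j-1/2)x}.$$
This monotonicity alone is enough for the expansion.

**Theorem 2.** *Let $X$ be self-decomposable with mean $0$, variance $1$, third cumulant $\kappa_3$ and finite fourth cumulant $\kappa$. Then*
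$$\sup_x\Big|\mathbb P(X\le x)-\Phi(x)-\frac{\kappa_3}6(1-x^2)\phi(x)\Big|\le8\kappa .$$

I do not know an earlier statement of this bound. For general infinitely divisible laws, Arizmendi and Jaramillo [7] bound the distance to $\Phi$ in terms of $\kappa$. Chi [6] gives higher-order approximations whose constants depend on the Lévy measure. Infinite divisibility does not suffice in Theorem 2: a standardized Poisson($N$) variable has $\kappa=1/N$ and atoms of order $N^{-1/2}$.

*Proof.* The logarithm of the characteristic function of $X$ is
$$\ell(t)=-\frac{\sigma^2t^2}2+\int_{\mathbb R}(e^{itx}-1-itx)\,k(x)\frac{dx}{|x|},$$
where $\sigma^2+\int|x|k\,dx=1$ and $\int|x|^3k\,dx=\kappa$. Thus $|\ell''''|\le\kappa$ and, by Cauchy–Schwarz, $|\ell'''|\le\sqrt\kappa$. If $\kappa>1/7$, the trivial bound $1+\sqrt\kappa/15<8\kappa$ applies. So assume $\kappa\le1/7$.

We first check that, for $s\ge0$,
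$$I(s):=\int_0^s\frac{1-\cos x}x\,dx\ \ge\ \int_0^s\frac{x\,dx}{2+x^2}=\frac12\log\Big(1+\frac{s^2}2\Big).$$
On $(0,\pi/2)$ the integrands are ordered, because $\sec x\ge1+x^2/2$. Beyond $\pi/2$, use $1/x\ge x/(2+x^2)$ together with
$$\int_{\pi/2}^s\frac{\cos x}x\,dx=\frac{\sin s-1}s+\int_{\pi/2}^s\frac{\sin x-1}{x^2}\,dx\le0 .$$

By monotonicity, there is a measure $\mu$ on $(0,\infty)$ with $k(x)+k(-x)=\mu((x,\infty))$ for almost every $x>0$. By Fubini's theorem, $\nu(dy)=\sigma^2\delta_0(dy)+\frac12y^2\mu(dy)$ is a probability measure with $\int\frac12y^2\,\nu(dy)=\kappa$. With $J$ as in Step 3 and $J(0)=t^2$, Jensen's inequality gives
$$-\operatorname{Re}\ell(t)=\frac{\sigma^2t^2}2+\int I(|t|y)\,\mu(dy)\ \ge\ \frac12\int J\Big(\frac{y^2}2\Big)\nu(dy)\ \ge\ \frac12J(\kappa)\ \ge\ \frac12J\Big(\frac17\Big).$$
So Step 4 applies with $-\kappa_3$ in place of $\lambda$ and with $H(t)=(1+t^2/7)^{-7/2}$. Now $\int_0^\infty t^5H\,dt=2744/15$, and the right side of (9) is at most $\kappa$. ∎

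## 4. Complement: general population correlation

For completeness we prove the other two probabilistic theorems of [1]. The split into a leading term and a remainder, and the overall strategy, are Zhao's [1, 2]. Here we write the leading term as a sum of independent scalar variables. This avoids the matrix gamma integral and its analytic continuation. A parity argument replaces the Laguerre expansion.

Let $R$ be a positive definite correlation matrix with eigenvalues $r_1,\dots,r_p$. The symbols $b,V,A,\lambda$ keep their null values, and $C$ denotes universal constants. Put
$$a=\sum_l(r_l-1)^2,\qquad s^2=V+\frac aM,\qquad \rho=\frac{\sum_l|r_l-1|^3}{m^2s^3},\qquad Q=\frac{p+a}{M^2s^2}.$$
For a white Wishart matrix $W_0\sim W_p(m,I_p)$, let $N$ be $\log\det W_0-\operatorname{tr}(RW_0)/m$ minus its mean. Write $d(X)=\sup_x|\mathbb P(X\le x)-\Phi(x)|$.

**Theorem 3** (Zhao [1, Theorems 5.1 and 5.2]). *Let $\eta=\lambda+1/p+\rho$. Then $\rho\le2^{-3/2}m^{-1/2}$, $d(N/s)\le C\eta$, and*
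$$d\Big(\frac{\log\det\widehat R-\log\det R-b}{s}\Big)\le C(\eta+Q^{1/3})\le C'(\lambda+p^{-1/3}).$$

*Proof.* By (5), $V\ge p(p-1)/(4M^2)$. Hence
$$Ms\ge p/\sqrt8,\qquad a\le Ms^2. \tag{10}$$
These give $Q\le10/p$ and $\rho\le a^{3/2}/(m^2s^3)\le2^{-3/2}m^{-1/2}$. The last inequality of the theorem follows.

We will also use the function
$$\omega(z)=\psi_1(M+z)-\frac1{M+z}=\int_0^\infty\Big(\frac x{1-e^{-x}}-1\Big)e^{-(M+z)x}dx .$$
The bracket lies in $[0,x]$. So $0\le\omega(0)\le M^{-2}$, and $|\omega'(z)|\le2M^{-3}$ for imaginary $z$.

*Decomposition.* Write $R=O^{\mathsf T}\Lambda O$ with $O$ orthogonal and $\Lambda=\operatorname{diag}(r_l)$. Let $u_1,\dots,u_p$ be the columns of $\Lambda^{1/2}O$, and let $X$ be an $m\times p$ standard Gaussian matrix. Then $\widehat R$ has the law of the Gram matrix of the vectors $Xu_i/|Xu_i|$, and we realize it in this way.

The variables $Y_i=|Xu_i|^2/2$ and $T_l=|Xe_l|^2/2$ all have law $\mathrm{Gamma}(M)$, and $\sum_i Y_i=\sum_l r_lT_l$. Let $L$ be the log Gram determinant of the normalized columns of $X$. It has the null law, and $L,T_1,\dots,T_p$ are independent. With $h(y)=\log y-y/M$,
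$$\log\det\widehat R-\log\det R=\Big[L+\sum_l\Big(\log T_l-\frac{r_lT_l}M\Big)\Big]-\sum_ih(Y_i).$$
The right side has mean $b$. The centred bracket is $N$, with $W_0=O^{\mathsf T}X^{\mathsf T}XO$. Call the centred last sum $E$.

*The remainder.* We have $\operatorname{Var}h(Y_i)=\psi_1(M)-1/M=\omega(0)$. The function $x\mapsto h(|x|^2/2)$ on $\mathbb R^m$ is even, so its Hermite expansion has only even degrees. By Mehler's formula, the component of degree $2k$ contributes $R_{ij}^{2k}$ times its variance to $\operatorname{Cov}(h(Y_i),h(Y_j))$. Therefore
$$\mathbb EE^2\le\omega(0)\sum_{i,j}R_{ij}^2\le\frac{p+a}{M^2}=Qs^2. \tag{11}$$

*The leading term.* For $T\sim\mathrm{Gamma}(M)$ and imaginary $z$,
$$\mathbb Ee^{z(\log T-rT/M)}=\frac{\Gamma(M+z)}{\Gamma(M)}\Big(1+\frac{rz}M\Big)^{-(M+z)}.$$
The logarithm of this expression has second derivative $\omega(0)+(r-1)^2/M$ at $z=0$. Its third derivative is $\omega'(z)+q(r)-q(1)$, where
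$$q(r)=\frac{r^2}{(M+rz)^2}-\frac{2M(r^3-r^2)}{(M+rz)^3}.$$
Since $|M+rz|\ge\max(M,r|z|)$, differentiating twice in $r$ gives $|q''(r)|\le C(1+r)/M^2$ for $r>0$.

Expand $q$ about $r=1$. The linear terms cancel on summation, because $\sum_l(r_l-1)=0$. Thus $K_N(z)=\log\mathbb Ee^{zN}$ satisfies $K_N''(0)=s^2+p\,\omega(0)$ and, on the imaginary axis,
$$|K_N'''(z)|\le A+\frac{2p}{M^3}+\frac C{M^2}\Big(a+\sum_l|r_l-1|^3\Big).$$
By (10) and Taylor's formula, there is a universal $C_0$ with
$$|K_N(it/s)+t^2/2|\le C_0\eta\,(t^2+|t|^3)\qquad(t\in\mathbb R).$$
We may assume $C_0\eta\le1/8$, since otherwise the claimed bounds are trivial. For $|t|\le\tau:=1/(8C_0\eta)$, the right side is then at most $t^2/4$, so
$$|\mathbb Ee^{itN/s}-e^{-t^2/2}|\le C_0\eta\,(t^2+|t|^3)\,e^{-t^2/4}.$$
Esseen's smoothing inequality [10, §XVI.3] now gives
$$d(N/s)\le\frac1\pi\int_{-\tau}^{\tau}\frac{|\mathbb Ee^{itN/s}-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,\tau}\le C\eta .$$

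Finally, (11) and Chebyshev's inequality give
$$d((N-E)/s)\le d(N/s)+\varepsilon+Q/\varepsilon^2$$
for every $\varepsilon>0$. Take $\varepsilon=Q^{1/3}$. ∎
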